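\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\cd}{\mathcal D}
\newcommand{\ct}{\mathcal T}
\newcommand{\cs}{\mathcal S}
\newcommand{\cc}{\mathcal C}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\title[Composition series for category $\co$ and Schur algebras]{The Jordan--H\"older property fails for derived categories of category $\co$ and of Schur algebras}
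\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of the principal block of category $\co$ contains exceptional sequences which are not full and cannot be extended, for every complex semisimple Lie algebra of rank at least five. The same holds for all sufficiently large Schur algebras in every positive characteristic. So these categories violate the Jordan--H\"older property for triangulated composition series. The Euler form cannot detect this, since it has an orthonormal basis. Our obstruction is the graded Euler form at a twelfth root of unity. In the opposite direction, we prove that no derived simple algebra with two simple modules occurs inside the derived category of the principal block of $\co$, in any rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A triangulated category can be cut into pieces by recollements, and the pieces can be cut again. If this process ends, the result is a \emph{triangulated composition series}. If every category that appears is the derived category of a finite dimensional algebra, it is a \emph{derived composition series}. The study of the latter was initiated by Angeleri H\"ugel, K\"onig \& Liu \cite{AKL}. Uniqueness of the factors is known, for example, for piecewise hereditary algebras \cite{AKLJH} and for blocks of finite groups \cite{LYBlocks}.

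For a quasi-hereditary algebra, the standard modules give a composition series all of whose factors are $\cd^b(k)$. There can be others. An example of Bondal, see \cite{Kuznetsov}, shows this for triangulated series, and Kalck \cite{Kalck} showed it for derived series. These algebras were built for the purpose. The notion of a quasi-hereditary algebra, however, was introduced to describe two families from Lie theory, and the counterexamples say nothing about them.

\begin{Question}\label{Q:tri}
Do the derived categories of blocks of category $\co$ and of Schur algebras have the Jordan--H\"older property for triangulated composition series?
\end{Question}

\begin{Question}\label{Q:der}
Which derived simple algebras occur as factors of their derived composition series?
\end{Question}

\subsection*{On Question \ref{Q:tri}}
There is a reason to expect a positive answer. In both families the classes of the standard modules are orthonormal for the Euler form. Hence every admissible subcategory has a Grothendieck group with an orthonormal basis, and the Jordan--H\"older property holds numerically. In particular, Bondal's category, whose Euler form is alternating, embeds in none of them. The answer is nevertheless negative.

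As in \cite{Kalck}, an exceptional sequence is \emph{full} if it generates the category, and \emph{complete} if no further object can be inserted at any position.

\begin{thm}\label{T:main}
Let $m\geq 5$ and let $A$ be one of the following algebras.
\begin{itemize}
\item[(a)] The basic algebra of the principal block $\co_0$ of category $\co$, for a complex semisimple Lie algebra of rank at least $m$.
\item[(b)] The Schur algebra $S(n,d)$ in characteristic $p>0$, where $n\geq 2m+1$ and $d\geq pm(m+1)$.
\end{itemize}
Let $N$ be the number of simple $A$-modules. For every integer $g$ with
\[
0\leq g\leq \binom{m-5}{\lfloor (m-5)/2\rfloor},
\]
the category $\cd^b(A)$ has a complete exceptional sequence of length $N-2g$. For $g>0$ this sequence is not full. In particular, $\cd^b(A)$ does not have the Jordan--H\"older property.
\end{thm}

Part (a) covers $\mathfrak{sl}_n$ for $n\geq 6$ and the types $E_6$, $E_7$, $E_8$. For $\mathfrak{sl}_6$, the $720$ Verma modules form a full exceptional sequence, and there is a complete one of length $718$. The number of different lengths that we obtain grows exponentially with the rank.

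The proof uses only the following configuration. Graded lifts and the graded Euler form $\chi$, whose values are Laurent polynomials in a variable $v$, are recalled in Section \ref{S:prelim}.

\begin{defn}\label{D:cube}
Let $A$ be a graded finite dimensional algebra of finite global dimension. An \emph{$m$-cube} in $\cd^b(A)$ is a family of exceptional objects $E_I$ with graded lifts, indexed by the subsets $I\subseteq\{1,\dots,m\}$, such that:
\begin{itemize}
\item[(C1)] $\Hom^*(E_I,E_J)=0$ unless $I\subseteq J$.
\item[(C2)] For $I\subseteq J\subseteq K$, composition is a bijection
\[
\Hom^*(E_J,E_K)\otimes\Hom^*(E_I,E_J)\longrightarrow\Hom^*(E_I,E_K).
\]
\item[(C3)] If $I\subseteq J$ and $|J\setminus I|=1$, then $\chi(E_I,E_J)=\pm v^c(1-v^2)$ for some $c$.
\end{itemize}
\end{defn}

\begin{prop}\label{P:key}
The thick subcategory generated by a $5$-cube contains an exceptional sequence of length $30$ whose right orthogonal in this subcategory has Grothendieck group $\ZZ^2$ and contains no exceptional object.
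\end{prop}

The factor $1-v^2$ in (C3) vanishes at $v=1$, which is why the ordinary Euler form sees nothing. At $v=e^{\pi i/6}$ it has absolute value one. There the Euler form of a cube becomes that of the incidence algebra of a Boolean lattice, and the form on our orthogonal becomes skew-Hermitian.

\subsection*{On Question \ref{Q:der}}
The counterexamples in \cite{Kalck} come from derived simple algebras with two simple modules, studied by Liu \& Yang \cite{LYtwo}. Although the category in Proposition \ref{P:key} also has rank two, this mechanism does not occur in $\co_0$.

Let $Z$ be the path algebra of the quiver $0\rightleftarrows 1$ modulo the path $1\to0\to1$. It is quasi-hereditary, and over $\CC$ it describes the principal block for $\mathfrak{sl}_2$.

\begin{thm}\label{T:two}
Let $B$ be a basic finite dimensional $\CC$-algebra with two simple modules. Suppose that there is a fully faithful triangle functor $\cd^b(B)\to\cd^b(\co_0)$ for some semisimple Lie algebra. Then $B\cong\CC\times\CC$ or $B\cong Z$. In particular, no factor of a derived composition series of $\co_0$ has exactly two simple modules.
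\end{thm}

\begin{rem}
Theorem \ref{T:two} answers Question \ref{Q:der} only in part. We do not decide whether \emph{derived} composition series of $\co_0$ or of $S(n,d)$ are unique. We also do not know whether the orthogonal in Proposition \ref{P:key} is triangulated simple, or what happens for Lie algebras of rank two, three and four.
\end{rem}

We comment on related work and on the origin of the ideas.

\smallskip
\noindent (a) Excluding exceptional objects by an alternating Euler form is Bondal's argument \cite{Kuznetsov}. Geometric counterexamples to the Jordan--H\"older property are given in \cite{BBS,Kuznetsov}, and examples from gentle algebras in \cite{CS,HW}. The eight subsets used in Section \ref{S:proof} were found by imitating a gentle algebra whose surface is a torus. No result on gentle algebras is used.

\noindent (b) Polishchuk \cite{Pol} observed that exceptional objects are equivariant for torus actions, and studied them by evaluating the equivariant Euler form at roots of unity. He chooses the root of unity so that the form becomes positive definite. We start from a positive definite form and move away from it.

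\noindent (c) The passage from a Levi subgroup to $GL_n$ in Section \ref{S:cubes} is a well-known form of row removal, see \cite{PS}. The proof of Theorem \ref{T:two} combines Rickard's lifting of complexes \cite{Rickard} with a discriminant computation in the spirit of Jantzen's sum formula.

\subsection*{Structure}
Section \ref{S:prelim} collects what we need on exceptional sequences and gradings. In Section \ref{S:cubes} we find cubes in category $\co$ and in Schur algebras, and deduce Theorem \ref{T:main} from Proposition \ref{P:key}. Section \ref{S:two} proves Theorem \ref{T:two} and is not used elsewhere. Proposition \ref{P:key} is proved in Section \ref{S:proof}.

\subsection*{Notation}
The field $k$ is algebraically closed, and $k=\CC$ for category $\co$. Categories and functors are $k$-linear. We write $\cd^b(A)$ for the bounded derived category of finite dimensional left $A$-modules, and $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. Orthogonals $\cs^\perp$ and ${}^\perp\cs$ are taken with respect to $\Hom^*$.

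\section{Preliminaries: exceptional sequences, composition series and gradings}\label{S:prelim}

In this section $\ct=\cd^b(A)$, where $A$ is a finite dimensional algebra of finite global dimension.

\subsection*{Exceptional sequences}
An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=k$. A sequence $(E_1,\dots,E_n)$ of exceptional objects is \emph{exceptional} if $\Hom^*(E_j,E_i)=0$ for $j>i$. The subcategory it generates is admissible, and so are both orthogonals.

For exceptional $X$ and $Y$, the mutations $L_XY$ and $R_YX$ are defined by the triangles
\begin{equation}\label{E:mut}
\Hom^*(X,Y)\otimes X\to Y\to L_XY\to,\qquad R_YX\to X\to\Hom^*(X,Y)^\vee\otimes Y\to.
\end{equation}
If $(X,Y)$ is an exceptional pair, then $(L_XY,X)$ and $(Y,R_YX)$ are exceptional pairs generating the same subcategory \cite{Bondal}.

\begin{lem}\label{L:extend}
\begin{itemize}
\item[(a)] An exceptional sequence is complete if and only if its right orthogonal contains no exceptional object.
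\item[(b)] Suppose that a triangulated subcategory $\cc\subseteq\ct$ has a full exceptional sequence of length $N$. Let $\cs$ be generated by a subsequence of length $r$. Then every exceptional sequence in $\cs$ can be extended by $N-r$ objects to an exceptional sequence in $\cc$, whose right orthogonal in $\cc$ is the right orthogonal of the original sequence in $\cs$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An object inserted at any position can be mutated to the left end of the sequence. (b) Mutate the other $N-r$ objects to the right end. They then generate ${}^\perp\cs$ in $\cc$. Append them, and use $({}^\perp\cs)^\perp=\cs$.
\end{proof}

We say that $\ct$ has the \emph{Jordan--H\"older property} if every recollement of $\ct$ can be refined to a finite triangulated composition series, and any two such series have the same factors up to order and equivalence. This is the triangulated version of \cite[Question 1.1]{Kalck}.

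\begin{lem}\label{L:JH}
If $\ct$ has a full exceptional sequence and also a complete exceptional sequence which is not full, then $\ct$ does not have the Jordan--H\"older property.
\end{lem}

\begin{proof}
The first sequence gives a composition series with all factors $\cd^b(k)$. The right orthogonal $\cn$ of the second is a non-zero admissible subcategory without exceptional objects. If the corresponding recollement can be refined to a finite composition series, then some factor is equivalent to a full subcategory of $\cn$. That factor is not $\cd^b(k)$.
\end{proof}

\subsection*{Gradings}
Now let $A$ be $\ZZ$-graded. A \emph{graded lift} of $X\in\ct$ is a bounded complex of finitely generated graded projective modules, with differential homogeneous of degree zero, which becomes isomorphic to $X$ when the grading is forgotten. We allow rational degrees.

For graded complexes $X$ and $Y$, each space $\Hom(X,Y[i])$ is graded, and we put
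\[
\chi(X,Y)=\sum_{i\in\ZZ}\ \sum_{c\in\mathbb Q}(-1)^i\dim\Hom(X,Y[i])_c\,v^c .
\]
Let $v^c$ act on the graded Grothendieck group by shifting degrees by $c$. Then $\chi$ is linear in the second variable and antilinear in the first, for the involution $\overline{v^c}=v^{-c}$. A graded lift of an exceptional object $X$ satisfies $\chi(X,X)=1$. The triangles \eqref{E:mut} provide graded lifts of mutations, with
\begin{equation}\label{E:classes}
[L_XY]=[Y]-\chi(X,Y)[X],\qquad [R_YX]=[X]-\overline{\chi(X,Y)}\,[Y].
\end{equation}

The next lemma is well known; compare \cite{Pol}.

\begin{lem}\label{L:lift}
If $\Hom(X,X[1])=0$, then $X$ has a graded lift.
\end{lem}

\begin{proof}
Represent $X$ by a bounded complex $(P,\delta)$ of projective modules and choose a grading on each $P^i$. Let $\mathcal M$ be the affine scheme of all $A$-linear differentials on $P$. The connected group $H=\prod_i\mathrm{Aut}_A(P^i)$ acts on $\mathcal M$ by conjugation. The gradings extend this to an action of $H\rtimes\mathbb G_m$.

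The tangent space of $\mathcal M$ at $\delta$ consists of the cycles of degree one in the endomorphism complex of $(P,\delta)$. The differential of the orbit map $H\to\mathcal M$ has the boundaries as its image. It is therefore surjective, and $H\delta$ is open in $\mathcal M$. The orbit of $\delta$ under $H\rtimes\mathbb G_m$ is irreducible and is a union of open $H$-orbits, so it equals $H\delta$.

Hence the stabiliser of $\delta$ maps onto $\mathbb G_m$, and it contains a one-parameter subgroup $z\mapsto(h_z,z^e)$ with $e>0$. The weights of this subgroup on $P$, divided by $e$, define the required grading.
\end{proof}

\section{Cubes in category $\co$ and in Schur algebras}\label{S:cubes}

\subsection*{Category $\co$}
Let $\mathcal B$ be the flag variety of a complex semisimple Lie algebra and let $W$ be its Weyl group. We use two standard facts.

First, $\cd^b(\co_0)$ is equivalent to the derived category of complexes on $\mathcal B$ which are constructible along the Schubert cells $j_w\colon X_w\to\mathcal B$ \cite[Sections 3.3 and 3.5]{BGS}. The Verma modules correspond to the sheaves $\Delta_w=j_{w!}\CC[\ell(w)]$. Ordered by length, they form a full exceptional sequence.

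Second, the basic algebra $A$ of $\co_0$ carries the Koszul grading \cite{BGS}. The $\Delta_w$ have graded lifts, whose classes form a basis of the graded Grothendieck group. By the graded Delorme formula \cite[Section 3]{KM},
\begin{equation}\label{E:R}
\chi(\Delta_x,\Delta_y)=v^{\ell(x)-\ell(y)}R_{x,y}(v^2),
\end{equation}
where $R_{x,y}$ is the Kazhdan--Lusztig $R$-polynomial.

\begin{lem}\label{L:O}
Let $s_1,\dots,s_m$ be distinct simple reflections. For $I\subseteq\{1,\dots,m\}$, let $w_I$ be the product of the $s_i$ with $i\in I$, taken in increasing order. Then the objects $E_I=\Delta_{w_I}$ form an $m$-cube.
\end{lem}

\begin{proof}
We have $w_I\leq w_J$ in the Bruhat order if and only if $I\subseteq J$. This gives (C1). For a covering relation the $R$-polynomial is $q-1$, so \eqref{E:R} gives (C3).

By associativity and induction, it suffices to prove (C2) when $K=J\cup\{j\}$ with $j\notin J$. Write $X_I=X_{w_I}$ and let $Y_I$ be its closure. Distinct subwords of $w_K$ give distinct elements of $W$, so $Y_K$ is isomorphic to its Bott--Samelson resolution. Thus $Y_K$ is smooth, the $Y_{K\setminus\{l\}}$ for $l\in K$ form a simple normal crossing divisor, and the strata of this divisor are the cells $X_I$ with $I\subseteq K$.

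Let $\iota\colon Y_J\to Y_K$ be the inclusion and let $u$ be the inclusion of the complement. Consider the triangle
\[
\iota_*\iota^!E_K\to E_K\to Ru_*u^*E_K\to .
\]
Choose coordinates adapted to the divisor near a point of $X_I$, where $I\subseteq J$. In these coordinates $E_K$ is a shifted external product of sheaves on discs. For each $l\in K\setminus I$, the $l$-th factor is extended by zero from the punctured disc. The functor $\iota^!$ acts only on the $j$-th factor. So the stalks of $\iota^!E_K$ along $X_I$ vanish unless $I=J$.

Since $X_J$ is an affine space, it follows that $\iota_*\iota^!E_K\cong V\otimes E_J$ for a graded vector space $V$. For $I\subseteq J$, the object $E_I$ is supported on $Y_J$, so $\Hom^*(E_I,Ru_*u^*E_K)=0$. The map $V\otimes E_J\to E_K$ therefore induces a bijection
\[
V\otimes\Hom^*(E_I,E_J)\longrightarrow\Hom^*(E_I,E_K).
\]
The case $I=J$ identifies $V$ with $\Hom^*(E_J,E_K)$, and the bijection with composition.
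\end{proof}

\subsection*{Schur algebras}
Grade the algebra $Z$ by path length. Let $\Delta_1$ be the projective module at the vertex $1$ and let $\Delta_0$ be the simple module at the vertex $0$. Then $(\Delta_0,\Delta_1)$ is a full exceptional sequence. The projective resolution $0\to P_1\to P_0\to\Delta_0\to0$ gives $\chi(\Delta_0,\Delta_1)=v-v^{-1}$. By the K\"unneth formula, the $2^m$ external tensor products of copies of $\Delta_0$ and $\Delta_1$ form an $m$-cube which generates $\cd^b(Z^{\otimes m})$.

\begin{lem}\label{L:Schur}
Let $\operatorname{char}k=p>0$, $n\geq 2m+1$ and $d\geq pm(m+1)$. There are $2^m$ costandard $S(n,d)$-modules which generate a subcategory of $\cd^b(S(n,d))$ equivalent to $\cd^b(Z^{\otimes m})$.
\end{lem}

\begin{proof}
The derived category of a Schur algebra is a full subcategory of the derived category of rational representations of the general linear group \cite{Donkin}. Let $G=GL_n$ and $L=GL_1\times GL_2^m\times GL_1^{n-2m-1}$. Consider the partition
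\[
\bigl(d-pm^2;\ mp,(m-1)p;\ (m-1)p,(m-2)p;\ \dots;\ p,0;\ 0,\dots,0\bigr)
\]
of $d$. Replacing any set of the $m$ pairs $(c+p,c)$ by $(c+p-1,c+1)$ gives a set $\Omega$ of $2^m$ partitions.

The weights $(p,0)$ and $(p-1,1)$ form a block of $S(2,p)$, and this block is Morita equivalent to $Z$. Twisting by characters and taking tensor products, we see that the costandard $L$-modules $\nabla_L(\mu)$ with $\mu\in\Omega$ generate a subcategory equivalent to $\cd^b(Z^{\otimes m})$.

Let $P=LU$ be the parabolic subgroup containing the lower triangular matrices. By Kempf's vanishing theorem, $R\mathrm{Ind}_P^G\nabla_L(\mu)=\nabla(\mu)$ for $\mu\in\Omega$. It remains to show that $R\mathrm{Ind}_P^G$ induces bijections on $\Ext^*$ between these modules.

Choose a cocharacter $h$ of the centre of $L$ which is positive on all positive roots outside $L$. It takes a single value $c_0$ on $\Omega$. The evaluation map $\nabla(\mu)\to\nabla_L(\mu)$ is surjective, and $h<c_0$ on all weights of its kernel $K_\mu$; see \cite[II.5.21]{Jantzen}. For $i>0$, we have $h>0$ on all weights of $H^i(U,k)$. The Hochschild--Serre spectral sequence for $U\subseteq P$ now gives, for $\mu,\nu\in\Omega$,
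\[
\Ext^*_P(K_\mu,\nabla_L(\nu))=0,\qquad \Ext^*_P(\nabla_L(\mu),\nabla_L(\nu))=\Ext^*_L(\nabla_L(\mu),\nabla_L(\nu)).
\]
By adjunction, $\Ext^*_G(\nabla(\mu),\nabla(\nu))=\Ext^*_P(\nabla(\mu),\nabla_L(\nu))$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The standard modules, and also the costandard modules, form a full exceptional sequence of length $N$ in $\cd^b(A)$. This settles $g=0$. By Lemmas \ref{L:O} and \ref{L:Schur}, a subsequence of length $2^m$ of one of these sequences generates a subcategory equivalent to the category $\cc$ generated by an $m$-cube $(E_I)$.

Choose $g$ distinct subsets $J_1,\dots,J_g$ of $\{6,\dots,m\}$, each of cardinality $\lfloor(m-5)/2\rfloor$. For each $r$, the objects $E_{I\cup J_r}$ with $I\subseteq\{1,\dots,5\}$ form a $5$-cube. By (C1), the subcategories $\cc_1,\dots,\cc_g$ generated by these cubes are mutually orthogonal.

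Proposition \ref{P:key} gives an exceptional sequence of length $30$ in $\cc_r$ whose right orthogonal $\cn_r\neq0$ in $\cc_r$ has no exceptional object. Concatenate these sequences. Applying Lemma \ref{L:extend}(b), first in $\cc$ and then in $\cd^b(A)$, we obtain an exceptional sequence of length $N-2g$ in $\cd^b(A)$ with right orthogonal $\cn_1\oplus\dots\oplus\cn_g$.

An exceptional object is indecomposable, so this direct sum contains none. The sequence is complete by Lemma \ref{L:extend}(a), and it is not full if $g>0$. Lemma \ref{L:JH} finishes the proof.
\end{proof}

\section{Algebras with two simple modules inside category $\co$}\label{S:two}

Let $A$ be the graded basic algebra of $\co_0$. We need two further facts.

\begin{itemize}
\item[(D)] There is a graded $\CC[t]$-algebra $\widetilde A$, with $\deg t=2$, which is free of finite rank and satisfies $\widetilde A/t\widetilde A=A$. The algebra $\widetilde A\otimes_{\CC[t]}\CC(t)$ is split semisimple, with simple modules indexed by $W$. The lift of a projective $A$-module $P$ contains the $x$-th of these with multiplicity $(P:\Delta_x)$.
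\item[(R)] For $x\neq y$ we have $R_{x,y}(1)=0$ and $R_{x,y}'(1)\in\{0,1\}$. At most one of $R_{x,y}$ and $R_{y,x}$ is non-zero.
\end{itemize}

For (D), take the endomorphism algebra of the sum of the indecomposable Soergel bimodules and restrict it to a line that lies in no root hyperplane \cite{Soergel90,Soergel07}. For (R), see \cite[Chapter 5]{BB}. The derivative equals $1$ exactly when $x<y$ and $x^{-1}y$ is a reflection.

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $T=T_1\oplus T_2$ be the image of $B$, and put $\Gamma=\End(T)\cong B^{\rm op}$. Then $\Hom(T,T[i])=0$ for $i\neq0$. The total $\Ext$ between any two simple $B$-modules is finite dimensional, so $\Gamma$ has finite global dimension. Since $Z\cong Z^{\rm op}$, it suffices to identify $\Gamma$.

\smallskip\noindent\emph{The classes of $T_1$ and $T_2$.}
The classes $[\Delta_w]$ are orthonormal for the ordinary Euler form. The Gram matrix of $[T_1],[T_2]$ is the Cartan matrix of $\Gamma$, which is unimodular. So these two classes span an orthogonal direct summand of $\ZZ^W$. Each vector of length one lies in this summand or in its complement. Hence there are $x\neq y$ in $W$ with
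\[
[T_i]=m_{xi}[\Delta_x]+m_{yi}[\Delta_y]\qquad(i=1,2),
\]
and the matrix $(m_{zi})$ is invertible over $\ZZ$.

\smallskip\noindent\emph{Deforming $\Gamma$.}
Choose a graded lift of $T$ by Lemma \ref{L:lift}. Lift its terms to graded projective $\widetilde A$-modules and its differential to a homogeneous map $\tilde\delta$. Suppose that $\tilde\delta^2$ is divisible by $t^n$. Then $t^{-n}\tilde\delta^2$ reduces modulo $t$ to a homogeneous cycle of cohomological degree two. This cycle is a boundary, because $\Hom(T,T[2])=0$. So a homogeneous correction of $\tilde\delta$ makes its square divisible by $t^{n+1}$. The internal degrees of maps are bounded below, so after finitely many steps we get a graded complex $\widetilde T$.

The endomorphism complex of $\widetilde T$ is a bounded complex of finitely generated graded free $\CC[t]$-modules. Modulo $t$, its cohomology is $\Gamma$, in degree zero. Hence its cohomology is a graded algebra $\widetilde\Gamma$, in degree zero, which is free over $\CC[t]$ and satisfies $\widetilde\Gamma/t\widetilde\Gamma=\Gamma$.

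Over $\CC(t)$, the complex $\widetilde T$ has no self-extensions, so each of its isotypic components lies in a single cohomological degree. By (D), only the components $x$ and $y$ occur, and
\[
\widetilde\Gamma\otimes_{\CC[t]}\CC(t)\cong M_{d_x}(\CC(t))\times M_{d_y}(\CC(t)),\qquad d_z=|m_{z1}|+|m_{z2}|=|m_{z1}+m_{z2}|.
\]
Choosing stable lattices, we embed $\widetilde\Gamma\otimes_{\CC[t]}\CC[[t]]$ in $\Lambda=M_{d_x}(\CC[[t]])\times M_{d_y}(\CC[[t]])$. Let $l$ be the dimension of the cokernel. We estimate $l$ from both sides.

\smallskip\noindent\emph{An upper bound.}
The sum $\tau$ of the two matrix traces is the reduced trace, so it is homogeneous of degree zero. Let $(\gamma_i)$ be a homogeneous basis of $\widetilde\Gamma$. Then $\det(\tau(\gamma_i\gamma_j))$ is a non-zero scalar multiple of $t^\sigma$, where
\[
\sigma=\sum_i\deg\gamma_i=\frac{d}{dv}\chi(T,T)\Big|_{v=1}.
\]
The trace form of $\Lambda$ is unimodular, so $\sigma=2l$.

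Write $[T]=\sum_z n_z(v)[\Delta_z]$ in the graded Grothendieck group. Then $|n_x(1)|=d_x$, $|n_y(1)|=d_y$, and $n_z(1)=0$ for all other $z$. The diagonal terms $n_z(v^{-1})n_z(v)$ of $\chi(T,T)$ have derivative zero at $v=1$. By \eqref{E:R} and (R), the other terms contribute
\[
\sigma=2\,n_x(1)\,n_y(1)\bigl(R'_{x,y}(1)+R'_{y,x}(1)\bigr)\leq2d_xd_y .
\]
Therefore $l\leq d_xd_y$.

\smallskip\noindent\emph{A lower bound.}
Since $\Gamma$ is basic, its image in $\Lambda/t\Lambda$ is conjugate to an algebra of pairs of upper triangular matrices. Every diagonal entry is one of the two characters of $\Gamma$. So the image has dimension at most $2+\binom{d_x}{2}+\binom{d_y}{2}$, and
\[
l\geq\binom{d_x+1}{2}+\binom{d_y+1}{2}-2 .
\]

\smallskip\noindent\emph{Conclusion.}
The two bounds give $(d_x-d_y)^2+d_x+d_y\leq4$, so $d_x,d_y\leq2$. If both were $2$, the determinant of $(m_{zi})$ would be even. If both are $1$, then $\dim\Gamma=2$ and $\Gamma\cong\CC\times\CC$.

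In the remaining case the Cartan matrix of $\Gamma$ is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, up to renumbering. The quiver of $\Gamma$ has no loops, because the global dimension is finite \cite{Igusa}. So it has one arrow in each direction, and exactly one of their two composites is non-zero. Thus $\Gamma\cong Z$. Neither $\CC\times\CC$ nor $Z$ is derived simple, which gives the last assertion.
\end{proof}

\section{Proof of Proposition \ref{P:key}}\label{S:proof}

\subsection*{Outline of the proof}
We use eight subsets of $\{1,\dots,5\}$:
\[
\begin{array}{llll}
o=\emptyset, & s=\{2\}, & s'=\{3\}, & b=\{1,2,3\},\\[2pt]
a=\{1\}, & t=\{1,2,4\}, & t'=\{1,5\}, & w=\{1,2,3,4,5\}.
\end{array}
\]
The inclusions among them are generated by
\[
o\subset a,s,s';\qquad a\subset b,t,t';\qquad s\subset b,t;\qquad s'\subset b;\qquad b,t,t'\subset w .
\]
Let $\cs$ be the thick subcategory generated by the corresponding eight objects of the cube. There are two steps.
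\begin{itemize}
\item[$(i)$] We construct an exceptional sequence of length six in $\cs$. Let $\cn$ be its right orthogonal in $\cs$.
\item[$(ii)$] We show that $\chi(X,X)$ is purely imaginary at $v=e^{\pi i/6}$ whenever $X\in\cn$ has a graded lift.
\end{itemize}

This suffices. Since $K_0(\cs)\cong\ZZ^8$, step $(i)$ gives $K_0(\cn)\cong\ZZ^2$. An exceptional object $X$ has a graded lift by Lemma \ref{L:lift}, and $\chi(X,X)=1$. So $\cn$ contains no exceptional object, by step $(ii)$. Finally, Lemma \ref{L:extend}(b) adds $32-8=24$ objects to the sequence without changing $\cn$.

\subsection*{Step $(i)$}
Let $I\subsetneq J$. Applying $\Hom^*$ to the triangles \eqref{E:mut} and using (C1) and (C2), we get
\begin{align}
\Hom^*(E_K,L_{E_I}E_J)&=0\quad\text{if }K\subseteq I\text{ or }K\not\subseteq J,\label{E:left}\\
\Hom^*(R_{E_J}E_I,E_K)&=0\quad\text{if }J\subseteq K\text{ or }I\not\subseteq K.\label{E:right}
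\end{align}
Define exceptional objects
\[
M=L_{E_a}E_{t'},\qquad M'=L_{E_t}E_w,\qquad Q=R_{E_s}E_o,\qquad Q'=R_{E_b}E_{s'}.
\]
Neither $t$ nor $w$ is contained in $t'$, so $\Hom^*(M',M)=0$ by \eqref{E:left}. Neither $o$ nor $s$ contains $s'$, so $\Hom^*(Q',Q)=0$ by \eqref{E:right}. Hence $(M,M')$ and $(Q,Q')$ are exceptional pairs, and
\[
F=L_MM',\qquad G=R_{Q'}Q
\]
are exceptional objects.

\begin{lem}\label{L:six}
The sequence $(E_s,\,E_{s'},\,F,\,G,\,E_t,\,E_{t'})$ is exceptional.
\end{lem}

\begin{proof}
We have $F\in\thick(E_a,E_t,E_{t'},E_w)$ and $G\in\thick(E_o,E_s,E_{s'},E_b)$. So (C1) gives all the required vanishings except for the following three.

\emph{Maps from $E_t$ and $E_{t'}$ to $F$.} By \eqref{E:left}, both $E_a$ and $E_t$ are left orthogonal to $M$ and to $M'$, hence to $F$. Moreover $\Hom^*(M,F)=0$ by the definition of $F$. Since $E_{t'}\in\thick(E_a,M)$, we also get $\Hom^*(E_{t'},F)=0$.

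\emph{Maps from $G$ to $E_s$ and $E_{s'}$.} By \eqref{E:right}, both $E_s$ and $E_b$ are right orthogonal to $Q$ and to $Q'$, hence to $G$. Moreover $\Hom^*(G,Q')=0$ by the definition of $G$. Since $E_{s'}\in\thick(E_b,Q')$, we also get $\Hom^*(G,E_{s'})=0$.

\emph{Maps from $G$ to $F$.} We have $F\in\thick(M,E_t,E_w)$. Since $s\subseteq t\subseteq w$, \eqref{E:right} shows that $Q$ is left orthogonal to $E_t$ and $E_w$. The same holds for $Q'$, because $s'\not\subseteq t$ and $b\subseteq w$. So it holds for $G$. Finally, $o\subseteq a$, and none of $s$, $s'$, $b$ is contained in $t'$. By \eqref{E:left}, the objects $E_o$, $E_s$, $E_{s'}$, $E_b$ are left orthogonal to $M$. Hence so is $G$.
\end{proof}

\subsection*{Step $(ii)$}
Extend scalars in the graded Grothendieck group along $v^c\mapsto e^{\pi ic/6}$. The involution becomes complex conjugation, and $\chi$ becomes a sesquilinear form on a complex vector space.

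Put $\lambda_I=\chi(E_\emptyset,E_I)\in\CC$. The bijections in (C2) respect the gradings, so
\[
\chi(E_I,E_J)\,\chi(E_J,E_K)=\chi(E_I,E_K)\qquad\text{for }I\subseteq J\subseteq K .
\]
Since $|1-e^{\pi i/3}|=1$, condition (C3) gives $|\lambda_I|=1$ for all $I$. The vectors $e_I=\lambda_I^{-1}[E_I]$ therefore satisfy
\[
\chi(e_I,e_J)=\begin{cases}1&\text{if }I\subseteq J,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{E:classes}, up to scalars of absolute value one, the classes of $M$, $M'$, $Q$, $Q'$ are
\[
e_{t'}-e_a,\qquad e_w-e_t,\qquad e_o-e_s,\qquad e_{s'}-e_b .
\]
We have $\chi(e_{t'}-e_a,\,e_w-e_t)=1$ and $\chi(e_o-e_s,\,e_{s'}-e_b)=1$. So, again up to such scalars,
\begin{equation}\label{E:FG}
[F]=e_w-e_t-e_{t'}+e_a,\qquad [G]=e_o-e_s-e_{s'}+e_b .
\end{equation}

Let $X\in\cn$ have a graded lift, with class $x$. Order the eight objects as an exceptional sequence. Starting from $X$, form the cone of the graded evaluation map from each of them in turn, beginning with the last. The result lies in $\cs\cap\cs^\perp=0$. Hence $x=\sum_Ix_Ie_I$, the sum running over our eight subsets. Put
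\[
f_I=\chi(e_I,x)=\sum_{J\supseteq I}x_J,\qquad\text{so that}\qquad\chi(x,x)=\sum_I\overline{x_I}\,f_I .
\]
The object $X$ is right orthogonal to the sequence in Lemma \ref{L:six}. By \eqref{E:FG}, this gives
\[
f_s=f_{s'}=f_t=f_{t'}=0,\qquad f_w=-f_a,\qquad f_o=-f_b .
\]
Write $\alpha=f_a$ and $\beta=f_b$. Solving for the $x_I$, from the largest subset downwards, yields:
\[
\begin{array}{c|cccccccc}
I & w & t & t' & b & a & s' & s & o\\ \hline
f_I & -\alpha & 0 & 0 & \beta & \alpha & 0 & 0 & -\beta\\
x_I & -\alpha & \alpha & \alpha & \alpha+\beta & -\alpha-\beta & -\beta & -\alpha-\beta & \beta
\end{array}
\]
Consequently
\[
\chi(x,x)=|\alpha|^2+(\bar\alpha+\bar\beta)\beta-(\bar\alpha+\bar\beta)\alpha-|\beta|^2=\bar\alpha\beta-\alpha\bar\beta ,
\]
which is purely imaginary. This proves step $(ii)$, and with it Proposition \ref{P:key}. \qed

\end{document}
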